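\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\eps}{\varepsilon}

\title{Growth coefficients of bounded periodic friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which integers are growth coefficients of the pair of friezes of a triangulated annulus when both quiddity sequences are bounded by a constant. These integers are the traces of low-lying closed geodesics on the modular surface, and the question is a form of the local-global problem of Bourgain and Kontorovich.

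We prove that, with a bound depending only on $\eps>0$, such growth coefficients occur in every interval $[X,X+X^\eps]$ with $X$ large, and below $Q^{1+\eps}$ in every residue class to a large modulus $Q$. Both exponents are optimal up to $\eps$. They follow from a local-global theorem with fewer than $N^2$ exceptions among the integers of $[X,2X]$ congruent to $2$ modulo $N^2$, where the odd integer $N$ may be an arbitrarily small power of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Friezes go back to Coxeter \cite{Cox}, and the finite friezes of positive integers were matched with triangulated polygons by Conway and Coxeter \cite{CC}. Their periodic infinite counterparts come from triangulations of punctured discs and annuli \cite{T,BPT}.

An \emph{infinite frieze of positive integers} is an array $(m_{i,j})_{j-i\ge-2}$ with $m_{i,i-2}=0$ and $m_{i,i-1}=1$, whose other entries are positive integers, and in which
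\[
m_{i,j}m_{i+1,j+1}-m_{i,j+1}m_{i+1,j}=1 .
\]
If the row $(m_{i,i})_i$ is obtained by repeating $q=(a_1,\dots,a_n)$, then $q$ is a \emph{quiddity sequence} of the frieze. Baur, Fellner, Parsons and Tschabold \cite{BFPT} found that the \emph{growth coefficient} $s_q=m_{1,n}-m_{2,n-1}$ governs all diagonals, through the recursion $m_{i,j+2n}=s_qm_{i,j+n}-m_{i,j}$. A triangulation of an annulus has one quiddity sequence for each boundary, counting the triangles at its vertices, and they proved that the two growth coefficients agree. They also noted that every integer $t\ge2$ is a growth coefficient. Their examples consist of two fans, and have a quiddity entry larger than $\sqrt{t-2}$.
\medskip

In this article, we keep both quiddity sequences bounded and ask which growth coefficients remain. For triangulations all of whose arcs join the two boundaries, the size of the annulus is then of order $\log t$, which is the least possible.

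The growth coefficients in question are the traces of products of an even number of matrices $\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$ with bounded $c\ge1$, see Section~\ref{sec:bounded}. Bourgain and Kontorovich \cite[Conjecture 1.11]{BK4} conjectured that all large integers are such traces, with large multiplicity. They were led to this by McMullen's problem on bounded continued fractions in a fixed quadratic field \cite{McM}, and they established an exponent of distribution close to $1/3$. Kontorovich and Zhang \cite{KZ} record that even a positive proportion of traces was out of reach.

The companion problem for a matrix entry is Zaremba's conjecture. It holds for almost all integers \cite{BK1}, and proofs of the full conjecture have been announced by Shkredov \cite{Sh} for primes and Zhang \cite{Zh} in general. Symmetric constructions such as Mercat's \cite{Mer} turn entries into traces, but these traces are quadratic in the entry, so they leave gaps of order $X^{1/2}$ near $X$. Counting with a power-saving error term \cite{Na,MOW} locates traces in intervals of length $X^{1-c}$ for a small $c>0$.
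\medskip

Our main result (Theorem~\ref{thm:main}) concerns the integers $t\equiv2\pmod{N^2}$ in $[X,2X]$, where $N$ is odd and $X^\eps\le N\le X^{1/12}$. We show that fewer than $N^2$ of them fail to be the growth coefficient of at least $X/N^2$ triangulations with quiddity entries at most $M$. Here $M$ depends only on $\eps$.

Three consequences involve no congruence condition. With a suitable fixed bound on the quiddity entries, \emph{every interval $[X,X+X^\eps]$ with $X$ large contains a growth coefficient}, and the number of triangulations is as predicted up to a factor $X^\eps$ (Corollary~\ref{cor:short}). This is a lower-bound counterpart, for low-lying geodesics, of Bykovskii's theorem \cite{By} on all closed geodesics in short intervals. Every residue class to a large modulus $Q$ contains a growth coefficient below $Q^{1+\eps}$ (Corollary~\ref{cor:ap}). Finally, every non-constant integer polynomial with positive leading coefficient takes infinitely many such values (Corollary~\ref{cor:poly}).

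We do not prove that every large integer occurs, and our bound $M$ is not explicit. Remark~\ref{rem:limit} explains where the method stops.
\medskip

The proof starts from any $N^2$ integers in the progression. In Section~\ref{sec:cover}, we show that the closed geodesics with these traces on the congruence cover of level $N$ are spread out on arcs covering slightly \emph{more than half} of their length. The cover has many projections to the modular surface, and we need one of them to be low-lying. In Section~\ref{sec:translates}, we show that the projections of a short random path are nearly independent. In Section~\ref{sec:halves}, we pass from short paths to a whole closed geodesic. To do so, we cut it into a short piece and two long arcs, and resample it repeatedly, keeping the two arcs in turn. The long arcs cancel, while the short pieces line up to form a random path. Two technical proofs are given in the appendices.
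\medskip

Several ingredients are borrowed. The count of nearby geodesics is Linnik's basic lemma, in the form used by Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV}. Playing such a count against a large deviation estimate is the principle of Linnik's ergodic method \cite{EMV}, which also underlies Kim's recent work on the mixing conjecture \cite{Kim}. Treating the two halves of a continued fraction separately is central to \cite{MMS,Sh}. The resampling is the relatively independent product from the theory of joinings, and the moment bound for the resulting product is in the spirit of the XOR lemmas of complexity theory. The independence of the projections comes from the multiple mixing theorem of Bj\"orklund, Einsiedler and Gorodnik \cite{BEG}. We do not use the announced results on Zaremba's conjecture.

\section{Growth coefficients of bounded triangulations}\label{sec:bounded}

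Let $T$ be a \emph{bridging} triangulation of an annulus, that is, one in which every arc joins the two boundaries. Removing peripheral triangles does not change the growth coefficient \cite[Theorem 3.1]{BFPT}, so this is the essential case. We identify triangulations related by a homeomorphism preserving the orientation and each boundary.

The triangles of $T$ form an even number of fans, of sizes $c_1,\dots,c_{2h}$, based alternately on the outer and inner boundaries. This sequence, up to even cyclic shifts, determines $T$. The entries of the two quiddity sequences that exceed $2$ are the numbers $c_i+2$. By \cite[Corollary 3.6]{BFPT}, the growth coefficient of both friezes is the trace of
\[
\gamma_T=\begin{pmatrix}c_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}c_{2h}&1\\1&0\end{pmatrix}\in\Gamma:=\SL_2(\ZZ).
\]
By classical reduction theory (see \cite{Se}), the map $T\mapsto\gamma_T$ is a bijection onto the conjugacy classes of $\Gamma$ with trace greater than $2$.

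\begin{defn}
A bridging triangulation is \emph{$M$-bounded} if all entries of both quiddity sequences are at most $M$. We write $\nu_M(t)$ for the number of $M$-bounded triangulations with growth coefficient $t$.
\end{defn}

\begin{ex}
The $3$-bounded triangulations have growth coefficients $3,7,18,47,\dots$. The value $15$ needs a quiddity entry $15$ if only two fans are allowed. It is also given by the $4$-bounded triangulation with fans $(1,1,2,2)$, whose quiddity sequences both consist of $2$, $3$ and $4$.
\end{ex}

Boundedness has a geometric meaning. For $z$ in the upper half-plane $\HH$, put $\hgt(z)=\max_{\gamma\in\Gamma}\operatorname{Im}\gamma z$. The function $\log\hgt$ is $1$-Lipschitz for the hyperbolic metric.

\begin{lem}\label{lem:height}
If $\hgt\le H$ on the axis of $\gamma_T$, then $T$ is $(2H+2)$-bounded.
\end{lem}

\begin{proof}
The cyclic shift of the product that begins with $c_i$ is conjugate to $\gamma_T$ in $\operatorname{GL}_2(\ZZ)$. One of its fixed points exceeds $c_i$ and the other is negative, so its axis reaches imaginary part $c_i/2$. As $\hgt(-\bar z)=\hgt(z)$, we get $c_i\le2H$.
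\end{proof}

The following is our main result. Its proof occupies Sections~\ref{sec:cover}--\ref{sec:halves}.

\begin{thm}\label{thm:main}
For every $0<\eps<1/12$ there are $M$ and $X_0$ with the following property. Let $X\ge X_0$, and let $N$ be an odd integer with $X^\eps\le N\le X^{1/12}$. Then
\[
\#\bigl\{t\in[X,2X] : t\equiv2\ (\mathrm{mod}\ N^2),\ \ \nu_M(t)<X/N^2\bigr\}<N^2 .
\]
\end{thm}

We first draw the consequences.

\begin{cor}\label{cor:short}
For every $\eps>0$ there is an $M$ such that, for all large $X$ and all $h$ with $X^\eps\le h\le X$,
\[
\sum_{X\le t\le X+h}\nu_M(t)\ge hX^{1-\eps}.
\]
In particular, consecutive growth coefficients $t<t'$ of $M$-bounded triangulations satisfy $t'-t=O(t^\eps)$.
\end{cor}

\begin{proof}
We may assume $\eps\le1/3$. Take the least odd $N\ge X^{\eps/5}$. By Theorem~\ref{thm:main}, the sum is at least $(h/N^2-1-N^2)X/N^2$. This exceeds $hX^{1-\eps}$ for large $X$.
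\end{proof}

\begin{cor}\label{cor:ap}
For every $\eps>0$ there is an $M$ such that, for all large $Q$, every residue class modulo $Q$ contains an integer $t\le Q^{1+\eps}$ with $\nu_M(t)>0$.
\end{cor}

\begin{proof}
Assume $\eps\le1/3$ and put $X=Q^{1+\eps}/2$. There is a prime $N\nmid Q$ in $[Q^{\eps/5},2Q^{\eps/5}]$, since at most $5/\eps$ primes of this size divide $Q$. The given class has at least $X/(QN^2)-1>N^2$ members in $[X,2X]$ that are congruent to $2$ modulo $N^2$. Now apply Theorem~\ref{thm:main} with $\eps/10$.
\end{proof}

\begin{cor}\label{cor:poly}
For every $n\ge1$ there is an $M$ such that each $f\in\ZZ[x]$ of degree $n$ with positive leading coefficient has $\nu_M(f(x))>0$ for infinitely many integers $x$.
\end{cor}

\begin{proof}
An irreducible factor of $f-2$ has a simple root modulo infinitely many primes, so $f-2$ has a root in $\ZZ_p$ for some odd $p$. Let $\eps=1/(13n)$, and let $N$ be the least power of $p$ with $N\ge X^\eps$. Then $f$ takes $\gg X^{1/n}/N^2$ values in $[X,2X]$ that are congruent to $2$ modulo $N^2$. This is more than $N^2$ for large $X$.
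\end{proof}

\begin{rem}
There are at most $t^{1+o(1)}$ conjugacy classes of trace $t$, so the count in Corollary~\ref{cor:short} is sharp up to a factor $X^{\eps+o(1)}$. Only $t^{1/2+o(1)}$ of these classes are proper powers. For all the others, the quiddity sequences have minimal length. Hence the three corollaries also hold for the \emph{principal} growth coefficient of \cite{BFPT}. Since $\tr\gamma_T$ grows exponentially with the number of fans, the annuli have $O(\log t)$ marked points.
\end{rem}

\section{Closed geodesics on a congruence cover}\label{sec:cover}

From now on, $\eps$ is fixed, $X$ is large and $N$ is as in Theorem~\ref{thm:main}. Let $E\subset[X,2X]$ be any set of exactly $N^2$ integers congruent to $2$ modulo $N^2$. We have to find $t\in E$ with $\nu_M(t)\ge X/N^2$. Implied constants may depend on the fixed parameters introduced below, but all estimates are uniform in $N$ and $E$. An inequality between laws means an inequality between measures.

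Let $G=\SL_2(\RR)$ and $Y=\Gamma(N)\backslash\HH$. All quotients of finite volume carry their invariant probability measures. We write $B_\rho$ for the area of a hyperbolic disc of radius $\rho$. Thus $B_1>1$ and $B_\rho\le\pi e^\rho$, while $B_\rho\ge e^\rho$ for $\rho\ge3$. A \emph{path} is a finite sequence in $\HH$, taken up to the diagonal action of $\Gamma(N)$. This action is free, so two paths that meet at a point of $Y$ can be joined there in a unique way.

Put $\sigma=e^{-14}$. Let $P$ be the operator on $L^2(Y)$ that averages over discs of radius $d+2$, and let $J$ be the projection onto the constants. Selberg's bound $\lambda_1\ge3/16$ \cite{Sel} gives $\|P-J\|\ll e^{-d/4}$, uniformly in $N$. We fix an absolute constant $d\ge20$ such that
\begin{equation}\label{eq:gap}
\|P-J\|\le\sigma .
\end{equation}
The \emph{walk} is the random path each of whose steps is uniform in the disc of radius $d+2$. It is reversible. It is called \emph{stationary} if it starts at a uniform point of $Y$.

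Let $K\ge5/\eps$ be an odd integer, to be fixed in Section~\ref{sec:translates}, and put
\[
L=\frac{2\log X}{K},\qquad r=\Bigl\lceil\frac{L+3}{d}\Bigr\rceil+1,\qquad v=\frac{K-3}{2}.
\]
For large $X$, we have $X^{2/(Kd)}\le e^r\le X^{1/K}$.

Given points $y_1,y_r$ at distance at most $L+3$, divide the geodesic between them into $r-1$ equal parts. Choose $y_2,\dots,y_{r-1}$ independently and uniformly in the unit discs about the division points. We call $(y_1,\dots,y_r)$ a \emph{segment}. Its steps have length at most $d+2$. We compare two random sequences of segments.
\medskip

\noindent\emph{The model.} The first segment starts at a uniform point of $Y$. The last point of each segment is uniform in the disc of radius $L+3$ about its first point. The next segment starts at a uniform point of the disc of radius $2$ about this last point. This process is stationary and reversible.
\medskip

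\noindent\emph{The geodesic sequence.} Let $\mathcal C=\{\gamma\in\Gamma(N):\tr\gamma\in E\}$. Consider the pairs $(\gamma,p)$ with $\gamma\in\mathcal C$ and $p$ on the axis of $\gamma$. Give them the measure that counts $\gamma$ and is arc length in $p$. Let $\Lambda$ be the total mass modulo $\Gamma$. The mass modulo $\Gamma(N)$ is $\iota\Lambda$, where $\iota$ is the degree of $Y$ over $\Gamma\backslash\HH$. We choose $(\gamma,p)$ modulo $\Gamma(N)$ according to the normalised measure.

Let $p_j$, for $j\in\ZZ$, be equally spaced points on the axis with $p_0=p$ and $p_K=\gamma p$. Their spacing is within $1/2$ of $L$. For $1\le j\le K$, let $I_j$ be a segment whose first and last points are uniform in the unit discs about $p_{j-1}$ and $p_j$. All these choices are independent given $(\gamma,p)$. Finally, put $I_{j+K}=\gamma I_j$. The law of $(I_j)_j$ is invariant under shifts of the index. Unless stated otherwise, probabilities refer to this sequence.

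\begin{lem}\label{lem:compare}
For large $X$, the following statements hold in both directions of travel.

\smallskip\noindent
$(a)$ In the model, condition on the last point $y$ of a segment. The path formed by $y$, the next three segments and one further point has law at most $e^{10r}$ times that of $3r+1$ steps of the walk from $y$.

\smallskip\noindent
$(b)$ In the geodesic sequence, the conditional law of $v+3$ consecutive segments, given the preceding $v$, is at most $X^2$ times the corresponding law in the model.
\end{lem}

\begin{proof}
In $(a)$, the ratio of the densities is at most $B_{d+2}^{3r+1}/B_{L+3}^3\ll(\pi e^2)^{3r}$, and $(\pi e^2)^3<e^{10}$. In $(b)$, condition also on $(\gamma,p)$. The end points of the $v+3$ segments are then independent and uniform in unit discs, and the other points are chosen as in the model. So the ratio is at most $(B_2B_{L+3})^{v+3}\ll X^{1+3/K}$.
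\end{proof}

Let $\varphi_i$ be the density of $(I_1,\dots,I_i)$ with respect to the model. The next result says that the geodesics are spread out over somewhat more than half of their length.

\begin{prop}\label{prop:flat}
We have $\Lambda\ge NX^{1-o(1)}$ and $\EE\,\varphi_{v+4}(I_1,\dots,I_{v+4})\le X^{o(1)}$.
\end{prop}

The proof is a variant of Linnik's basic lemma, and is given in Appendix~\ref{app:flat}.

\begin{cor}\label{cor:typical}
Let $\mathcal G$ be the event that $e^{-r}\le\varphi_i(I_{j+1},\dots,I_{j+i})\le e^r$ for all $j$ and all $1\le i\le v+4$. Then $\mathcal G$ has probability $1-o(1)$.
\end{cor}

\begin{proof}
The expectation of $\varphi_i$ is the integral of $\varphi_i^2$ in the model. By Jensen's inequality, it is largest for $i=v+4$. Hence $\varphi_i>e^r$ has probability at most $X^{o(1)}e^{-r}$. By the definition of a density, $\varphi_i<e^{-r}$ has probability at most $e^{-r}$. There are only $K(v+4)$ conditions.
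\end{proof}

\section{Translates of a short path}\label{sec:translates}

For $b$ in $S=\{1,\dots,\lfloor\sqrt N\rfloor\}$, and also for $b=0$, let $h_b\in G$ be the upper triangular matrix with positive diagonal acting by $z\mapsto(z+b)/N$. As $\Gamma(N)$ is normal in $\Gamma$, the group
\[
\Gamma'=h_b\Gamma(N)h_b^{-1}=h_0\Gamma(N)h_0^{-1}
\]
does not depend on $b$. It is a congruence subgroup of $\Gamma$. Each $h_b$ therefore induces a measure-preserving covering $Y\to\Gamma\backslash\HH$. It sends $\gamma\in\mathcal C$ to an element $h_b\gamma h_b^{-1}$ of $\Gamma$ \emph{with the same trace}. We write $\langle\,\cdot\,\rangle$ for the average over $b\in S$.

To compare these projections, we use the following case of a theorem on multiple mixing. Here $\mathbb A$ denotes the adeles, and $\|g\|_{\mathbb A}$ is the product of the local matrix norms of $g$.

\begin{thm}[{\cite[Theorem 1.6]{BEG}}]\label{thm:BEG}
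For $n\ge2$ and all sufficiently large $w$, there is $\theta>0$ with the following property. Let $\phi_1,\dots,\phi_n$ be smooth, compactly supported, right $\SL_2(\widehat\ZZ)$-invariant functions on $\SL_2(\QQ)\backslash\SL_2(\mathbb A)$, and let $g_1,\dots,g_n\in\SL_2(\mathbb A)$. Then
\[
\Bigl|\int\prod_i\phi_i(xg_i^{-1})\,dx-\prod_i\int\phi_i\Bigr|\ll\Bigl(\min_{i\ne j}\|g_i^{-1}g_j\|_{\mathbb A}\Bigr)^{-\theta}\prod_i\mathcal S_w(\phi_i),
\]
where $\mathcal S_w$ is a Sobolev norm of order $w$.
\end{thm}

We only apply this to functions supported in a fixed compact set, for which $\mathcal S_w(\phi)\ll\|\phi\|_{C^w}$. We can now fix the remaining parameters, in the following order.

\begin{itemize}
\item Put $k=\lceil51/\eps\rceil$. Choose $w$ and $\theta\le1/2$ for which Theorem~\ref{thm:BEG} holds for all $n\le8k$.
\item Choose an odd $K\ge128kw/(\eps\theta)$.
\item Put $c=1/(4kKd)$ and $\delta=c/(8K)$.
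\item Choose $H\ge8k/\sigma^2$ such that $H/e^2$ is at least the constant $H_0(\delta/2)$ of Lemma~\ref{lem:jarnik}.
\end{itemize}

Fix a smooth function $\omega\colon\Gamma\backslash\HH\to[0,1]$ that equals $1$ where $\hgt\le H$ and vanishes where $\hgt\ge2H$. Put $\omega_b(z)=\omega(h_bz)$. This is a function on $Y$, and it differs from $1$ on a set of measure at most $1/H$.

Let $Z=(y_0,\dots,y_{3r+1})$ be the stationary walk. We may write $y_i=g\zeta_i$, where $g$ is uniform in $\Gamma(N)\backslash G$, and $\zeta$ is an independent walk in $\HH$ normalised by $\zeta_{3r}=\sqrt{-1}$.

\begin{lem}\label{lem:indep}
Let $b_1,\dots,b_n\in S$ be distinct, with $n\le8k$. Let $0\le e_{j,i}\le8k$ be integers with $e_{j,3r}\ge1$ for every $j$. Then, uniformly in $\zeta$,
\[
\int_{\Gamma(N)\backslash G}\prod_{j=1}^n\prod_i\omega_{b_j}(g\zeta_i)^{e_{j,i}}\,dg=\prod_{j=1}^n\int_{\Gamma\backslash G}\prod_i\omega(x\zeta_i)^{e_{j,i}}\,dx+O(e^{-30r}).
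\]
\end{lem}

\begin{proof}
The case $n=1$ is an identity. Put $\phi_j(x)=\prod_i\omega(x\zeta_i)^{e_{j,i}}$. Since $e_{j,3r}\ge1$, these functions are supported in a fixed compact set. Each $\zeta_i$ is within $(3r+1)(d+2)\le7K^{-1}\log X$ of $\sqrt{-1}$. Each derivative therefore costs a factor $O(rX^{7/K})$, and $\|\phi_j\|_{C^w}\ll X^{8w/K}$.

Regard the $\phi_j$ as $\SL_2(\widehat\ZZ)$-invariant adelic functions. Let $u_j=\left(\begin{smallmatrix}1&b_j/N\\0&1\end{smallmatrix}\right)$, so that $h_{b_j}=u_jh_0$. Let $g_j$ be equal to $u_j$ at the finite places and to the identity at infinity. The function $x\mapsto\phi_j(xg_j^{-1})$ is invariant under the closure of $\Gamma'$, and its restriction to $G$ is $x\mapsto\phi_j(u_jx)$. By strong approximation, the integral in Theorem~\ref{thm:BEG} equals $\int_{\Gamma'\backslash G}\prod_j\phi_j(u_jx)\,dx$. Substituting $x=h_0g$ gives the left-hand side above.

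For $i\ne j$, the fraction $(b_i-b_j)/N$ has denominator at least $\sqrt N\ge X^{\eps/2}$. The error is thus
\[
O\bigl(X^{-\eps\theta/2}X^{64kw/K}\bigr).
\]
We are free to decrease $\theta$, and we henceforth take it to be half of an exponent admissible in Theorem~\ref{thm:BEG}. The error is then $O(X^{-\eps\theta+64kw/K})=O(X^{-\eps\theta/2})$. This is $O(e^{-30r})$, as $e^r\le X^{1/K}$.
\end{proof}

For the geodesic sequence, define the \emph{weights}
\[
W_j(b)=\prod_{y\in I_j}\omega_b(y).
\]
They are $K$-periodic in $j$. Our aim is to find $b$ for which they are all non-zero. We begin with three of them.

\begin{lem}\label{lem:three}
With probability $1-o(1)$, we have $\langle W_{j-1}W_jW_{j+1}\rangle\ge X^{-\delta}$ for all $j$.
\end{lem}

\begin{proof}
For a path $(y_1,\dots,y_{3r})$, put
\[
\alpha=\Bigl\langle\prod_i\omega_b(y_i)\Bigr\rangle,\qquad\alpha_0=\int_{\Gamma\backslash G}\prod_i\omega(xy_i)\,dx .
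\]
Note that $\alpha_0$ is unchanged when the path is moved by an element of $G$. For the stationary walk, Lemma~\ref{lem:indep} with $n\le2$ shows that the mean square of $\alpha-\alpha_0$ is $O(|S|^{-1}+e^{-30r})=O(e^{-30r})$.

On $\mathcal G$, the law of $(I_{j-1},I_j,I_{j+1})$ is at most $e^{11r}$ times that of the stationary walk, by Lemma~\ref{lem:compare}$(a)$. Chebyshev's inequality now gives $|\alpha-\alpha_0|\le e^{-r}$ for this path, with probability $1-o(1)$.

All points of the path lie within distance $2$ of the geodesic from $p_{j-2}$ to $p_{j+1}$, whose length is less than $\log X$. By Lemma~\ref{lem:jarnik} and the choice of $H$, we have $\alpha_0\ge X^{-\delta/2}$. Since $e^{-r}=o(X^{-\delta})$, the claim follows.
\end{proof}

Next, we measure the effect of dropping the middle one of three weights. For a path $Z=(y_0,\dots,y_{3r+1})$, let $W^-_b$, $W^0_b$ and $W^+_b$ be the products of $\omega_b$ over
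\[
(y_1,\dots,y_r),\qquad(y_{r+1},\dots,y_{2r})\qquad\text{and}\qquad(y_{2r+1},\dots,y_{3r}),
\]
respectively. Fix $\eta\in\{0,1\}$, and put
\begin{equation}\label{eq:psi}
\psi_{b,b'}(Z)=(W^-_bW^-_{b'})^\eta\,\bigl(W^0_b-W^0_{b'}\bigr)\,W^+_bW^+_{b'} .
\end{equation}
This function is antisymmetric in $b$ and $b'$, and is bounded by $1$ in absolute value. Given $4k$ pairs in $S^2$, let $\Psi$ be the product of the corresponding functions \eqref{eq:psi}. Define an operator on the real space $L^2(Y)$ by
\[
(R_\Psi F)(y)=\EE_{\mathrm{walk}}\bigl[\Psi(Z)F(y_{3r+1})\mid y_0=y\bigr].
\]
Its norm is at most $1$. By reversibility, its adjoint is given by reading $Z$ backwards.

\begin{prop}\label{prop:operator}
For large $X$, we have $\|R_\Psi\|\le e^{-13r}$ for all but a proportion $O(N^{-k})$ of the choices of $4k$ pairs.
\end{prop}

The proof uses the following standard consequence of a spectral gap.

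\begin{lem}\label{lem:rankone}
Let $\Omega\colon Y\to[0,1]$ differ from $1$ on a set of measure at most $\sigma^2$, and put $A=(P\Omega)^r$. Then $(A1,1)\ge2^{-r}$. Moreover, the operator $\tilde AF=(AF,1)\,A1/(A1,1)$ satisfies $\|A-\tilde A\|\le(2\sigma)^r$.
\end{lem}

\begin{proof}
By \eqref{eq:gap}, we have $\|P\Omega-J\|\le\|(P-J)\Omega\|+\|J(\Omega-1)\|\le2\sigma$. Suppose that $F$ has mean $a>0$ and that $\|F-a\|\le a$. Then $\|P\Omega F-a\|\le4\sigma a\le a/2$. So $P\Omega F$ has the same property, with mean at least $a/2$. Starting from $F=1$ gives the first claim.

Every plane in $L^2(Y)$ contains a unit vector killed by $J\Omega$, and $P\Omega$ sends this vector to one of norm at most $\sigma$. Since $\|P\Omega\|\le1$, the operator $P\Omega$ multiplies areas by at most $\sigma$. Hence
\[
\bigl|(AF,F')(A1,1)-(AF,1)(A1,F')\bigr|\le\sigma^r\|F\|\,\|F'\| .
\]
Dividing by $(A1,1)$ gives the second claim.
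\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:operator}]
Let $\Omega$ be the product of the $\omega_b$ over the $8k$ entries of the pairs. It differs from $1$ on a set of measure at most $8k/H\le\sigma^2$. We have
\[
R_\Psi=A^-R^0A^+P,\qquad A^-=(P\Omega^\eta)^r,\qquad A^+=(P\Omega)^r,
\]
where $R^0$ accounts for the middle $r$ points and has norm at most $1$. Replacing $A^\pm$ by $\tilde A^\pm$ changes $A^-R^0A^+$ by at most $3(2\sigma)^r$ in norm. Also,
\[
\tilde A^-R^0\tilde A^+F=\frac{(A^+F,1)\,(R_\Psi1,1)}{(A^+1,1)\,(A^-1,1)}\,A^-1 .
\]
It follows that
\begin{equation}\label{eq:norm}
\|R_\Psi\|\le4^r\,|(R_\Psi1,1)|+3(2\sigma)^r .
\end{equation}

Suppose that some pair $(b,b')$ shares no entry with any other pair. If $b=b'$, then $\Psi=0$. Otherwise, note that $(R_\Psi1,1)$ is the mean of $\Psi$ for the stationary walk. Expand $\Psi$ into $2^{4k}$ products and apply Lemma~\ref{lem:indep}. The factors $W^+$ supply the required exponents at $y_{3r}$. Up to $O(e^{-30r})$, we may therefore treat the points $\Gamma h_ag$, for the distinct entries $a$, as independent and uniform in $\Gamma\backslash G$.

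Given $\zeta$, the factor $\psi_{b,b'}$ is then independent of the other factors, and it has mean zero by antisymmetry. So $(R_\Psi1,1)=O(e^{-30r})$. As $2\sigma<e^{-13}$, the bound follows from \eqref{eq:norm}.

In the remaining case, at least $4k$ of the $8k$ entries coincide with another entry. The entries then take at most $6k$ values. The proportion of such choices is $O(|S|^{-2k})=O(N^{-k})$.
\end{proof}

\section{Relating the two halves of a closed geodesic}\label{sec:halves}

Put $\Pi_j=\langle W_jW_{j+1}\cdots W_K\rangle$ for $1\le j\le K$. We wish to show that $\Pi_1>0$, by comparing each $\Pi_j$ with $\Pi_{j+1}$. For $1\le j<K$, let $C_j$ be the product of those weights in $\Pi_j$ that are cyclically adjacent to $W_j$. Thus $C_1=W_KW_2$, and $C_j=W_{j+1}$ for $j\ge2$. Define
\begin{equation}\label{eq:delta}
\Delta_j=\Pi_j\,\langle C_j\rangle-\Pi_{j+1}\,\langle C_jW_j\rangle .
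\end{equation}

\begin{prop}\label{prop:key}
For $1\le j<K$, we have $\EE[1_{\mathcal G}\Delta_j^2]\ll X^{-c}$.
\end{prop}

Before the proof, we cut the closed geodesic into three parts. Fix $j$ and put
\[
U=(I_{j-1-v},\dots,I_{j-2}),\qquad V=(I_{j+2},\dots,I_{j+1+v}).
\]
Let $Z$ be the path consisting of the last point of $U$, the segments $I_{j-1},I_j,I_{j+1}$, and the first point of $V$. Since $2v+3=K$, each segment of one period occurs exactly once. The following lemma expresses that $Z$ is almost a fresh piece of the walk, whichever of the two long arcs is known.

\begin{lem}\label{lem:fresh}
Put $\kappa=e^{12r}$. The measure $\mathbb P(\mathcal G\cap\{Z\in\cdot\,\}\mid U)$ is at most $\kappa$ times the law of the walk started at the last point of $U$. The same holds given $V$, with $Z$ read backwards from the first point of $V$.
\end{lem}

\begin{proof}
The conditional density of the four segments following $U$, with respect to the model, is $\varphi_{v+4}/\varphi_v$. On $\mathcal G$ this is at most $e^{2r}$. Now apply Lemma~\ref{lem:compare}$(a)$. The model is reversible, so the same argument applies to $V$.
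\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $\eta=1$ in \eqref{eq:psi} if $j=1$, and $\eta=0$ otherwise. The weights occurring in $\Pi_{j+1}$ but not in $C_j$ belong to segments of $U$ or $V$. Write their product as $f_b(U)g_b(V)$, where $0\le f_b,g_b\le1$. Then \eqref{eq:delta} reads
\[
\Delta_j=\avg_{b,b'\in S}f_b(U)\,\psi_{b,b'}(Z)\,g_b(V).
\]
For $\beta=(a,a',b,b')\in S^4$, put $f_\beta=f_af_b$, $g_\beta=g_ag_b$ and $\psi_\beta=\psi_{a,a'}\psi_{b,b'}$. Define an operator $Q_\beta$ from functions of $V$ to functions of $U$ by
\[
(Q_\beta g)(U)=\EE\bigl[1_{\mathcal G}\,\psi_\beta(Z)\,g(V)\mid U\bigr].
\]
We take inner products with respect to the laws of $U$ and $V$. The quantity to be bounded is
\[
\lambda:=\EE[1_{\mathcal G}\Delta_j^2]=\avg_\beta\,(f_\beta,Q_\beta g_\beta).
\]

Let $l$ be the least integer with $e^{2lr}\ge X^3$. Then $l\le Kd$ and $e^{2lr}\le X^4$, so that $\kappa^{2l}\le X^{48}$. The functions $f_\beta$ and $g_\beta$ have norm at most $1$. Jensen's inequality, applied first to the average over $\beta$ and then to the spectral measure of $Q_\beta Q_\beta^*$, gives
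\begin{equation}\label{eq:power}
\lambda^{2l}\le\avg_\beta\|Q_\beta^*f_\beta\|^{2l}\le\avg_\beta\,\bigl(f_\beta,(Q_\beta Q_\beta^*)^lf_\beta\bigr).
\end{equation}

We interpret the right-hand side by resampling. Choose $U_0$ with the law of $U$. Choose a geodesic sequence conditionally on $U=U_0$, and call its other parts $Z_1$ and $V_1$. Choose a new one conditionally on $V=V_1$, and call its other parts $Z_2$ and $U_1$. Continue in this way up to $Z_{2l}$ and $U_l$, discarding the outcome if $\mathcal G$ fails at any step. This defines a measure $\mu$ of mass at most $1$ on the tuples $(U_0,Z_1,\dots,Z_{2l},U_l)$, which does not depend on $\beta$. The right-hand side of \eqref{eq:power} is $\int\Phi\,d\mu$, where
\[
\Phi=\avg_\beta f_\beta(U_0)\,\psi_\beta(Z_1)\cdots\psi_\beta(Z_{2l})\,f_\beta(U_l).
\]
By H\"older's inequality,
\begin{equation}\label{eq:holder}
\lambda^{4kl}\le\int\Phi^{2k}\,d\mu .
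\end{equation}

Consecutive paths among $Z_1,\dots,Z_{2l}$ share an end point. If those of even index are read backwards, they join up to a single path from the last point of $U_0$ to the last point of $U_l$. Let $\mu_0$ be the probability measure under which $U_0$ follows the model, this path is the walk, and $U_l$ follows the model backwards from its last point. We claim that
\begin{equation}\label{eq:dom}
\mu\le X^2\kappa^{2l}\mu_0 .
\end{equation}
Indeed, on $\mathcal G$ the density of $U_0$ with respect to the model is at most $e^r$. By Lemma~\ref{lem:fresh}, each of $Z_1,\dots,Z_{2l-1}$ contributes a factor at most $\kappa$, conditionally on everything chosen before it. By Lemma~\ref{lem:compare}, the final pair $(Z_{2l},U_l)$ contributes at most $X^2e^{10r}$. Since $e^{11r}\le\kappa$, this proves \eqref{eq:dom}.

Now expand $\Phi^{2k}$ as an average over $\beta_1,\dots,\beta_{2k}$. Such a choice amounts to $4k$ pairs in $S^2$, and $\Psi=\prod_i\psi_{\beta_i}$ is as in Section~\ref{sec:translates}. Under $\mu_0$, the last point of $U_0$ is uniform in $Y$. Integrating out $U_0$ and $U_l$, given their last points, shows that the corresponding term equals $(F,(R_\Psi R_\Psi^*)^lF)$ for a function $F\colon Y\to[0,1]$. By Proposition~\ref{prop:operator},
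\[
\int\Phi^{2k}\,d\mu_0\le\avg\|R_\Psi\|^{2l}\ll N^{-k}+e^{-26lr}.
\]
As $\Phi^{2k}\ge0$, we may combine this with \eqref{eq:holder} and \eqref{eq:dom} to obtain
\[
\lambda^{4kl}\ll X^{50}N^{-k}+X^2e^{-2lr}\ll X^{-1}.
\]
Finally, $4kl\le1/c$, so $\lambda\ll X^{-c}$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:typical}, Lemma~\ref{lem:three} and Proposition~\ref{prop:key}, with probability $1-o(1)$ we have
\[
\langle W_{j-1}W_jW_{j+1}\rangle\ge X^{-\delta}\quad\text{for all }j,\qquad|\Delta_j|\le X^{-c/4}\quad\text{for }1\le j<K.
\]
All weights lie in $[0,1]$. Hence $\Pi_K\ge X^{-\delta}$, and \eqref{eq:delta} gives
\[
\Pi_j\ge\Pi_j\langle C_j\rangle\ge X^{-\delta}\,\Pi_{j+1}-X^{-c/4}.
\]
Since $K\delta=c/8$, we get $\Pi_1\ge X^{-c/8}-KX^{-c/4}>0$.

So there is $b\in S$ with $\hgt(h_by)<2H$ for every point $y$ of every segment. Each point of the axis of $\gamma$ is within $d/2+2\le d$ of such a point $y$. Therefore $\hgt\le2He^d$ on the axis of $h_b\gamma h_b^{-1}\in\Gamma$. By Lemma~\ref{lem:height}, this element corresponds to an $M$-bounded triangulation, where $M=\lceil4He^d\rceil+2$ depends only on $\eps$. Its growth coefficient is $\tr\gamma\in E$.

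It remains to count these triangulations. The pairs $(\gamma,p)$ have mass $\iota\Lambda$ modulo $\Gamma(N)$, and each $\Gamma(N)$-conjugacy class contributes at most $3\log X$. So at least $\iota\Lambda/(4\log X)$ classes admit a suitable $b$. The cover $\Gamma'\backslash\HH$ also has degree $\iota$. For fixed $b$, therefore, at most $\iota$ of these classes give the same conjugacy class of $\Gamma$. By Proposition~\ref{prop:flat},
\[
\sum_{t\in E}\nu_M(t)\ge\frac{\Lambda}{4|S|\log X}\ge N^{1/2}X^{1-o(1)}\ge X .
\]
As $|E|=N^2$, some $t\in E$ has $\nu_M(t)\ge X/N^2$. Since $E$ was arbitrary, the theorem follows.
\end{proof}

\begin{rem}\label{rem:limit}
Each hypothesis of Theorem~\ref{thm:main} has a specific role. The congruence provides a power of $X$ many projections with the same trace. This is what allows us to detect an event as rare as being low-lying with a fixed bound. The number of traces in $E$ makes $\Lambda$ larger than $X$ by a power of $X$. Only then can both $U\cup Z$ and $Z\cup V$, each longer than half of the geodesic, be spread out. For a single trace this fails, so the method cannot remove the exceptional set. The threshold $X_0$ is ineffective, as Siegel's theorem is used below.
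\end{rem}

\appendix

\section{Proof of Proposition~\ref{prop:flat}}\label{app:flat}

For $t\in E$, put $D_t=(t^2-4)/N^2$. Since $N$ is odd and $t\equiv2\pmod{N^2}$, the assignment
\[
(a_1,a_2,a_3)\longmapsto\begin{pmatrix}(t-a_2N)/2&-a_3N\\a_1N&(t+a_2N)/2\end{pmatrix}
\]
is a bijection from the integral binary forms with $a_2^2-4a_1a_3=D_t$ to the elements of $\Gamma(N)$ with trace $t$. It respects the actions of $\Gamma$, and the axis of the matrix joins the roots of the form. By the class number formula and Siegel's theorem, the closed geodesics of discriminant $D_t$ have total length at least $D_t^{1/2-o(1)}$, see \cite{ELMV}. Hence $\Lambda\ge|E|\,X^{1-o(1)}/N=NX^{1-o(1)}$.

For the second claim, we use the following bound, which is \cite[Proposition 3.4]{ELMV}; see also \cite[Theorem 4.8]{W}.
\begin{quote}
Fix a non-degenerate integral ternary quadratic form. Let $Ax^2+Bxy+Cy^2$ be a non-degenerate integral binary form, and let $f^2$ be the largest square dividing $\gcd(A,B,C)$. Up to the integral special orthogonal group, the binary form has $O_\xi\bigl(f\max(|A|,|B|,|C|)^\xi\bigr)$ representations by the ternary form, for every $\xi>0$.
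\end{quote}

Put $u=v+4$, so that $e^{uL}=X^{1+5/K}$ lies between $X$ and $XN$. The interior points of the segments are chosen in the same way in both sequences, so $\varphi_u$ depends only on the $2u$ end points. The area of $Y$ is $\iota\pi/3$. Comparing the two densities gives
\[
\varphi_u=\frac{\pi B_{L+3}^uB_2^{u-1}}{3B_1^{2u}\Lambda}\cdot\operatorname{meas}\bigl\{(\gamma',p'):\text{each end point is within $1$ of its }p'_j\bigr\}.
\]
Here $p'_j$ is defined from $(\gamma',p')$ as $p_j$ is from $(\gamma,p)$. It follows that
\begin{equation}\label{eq:pairs}
\EE\,\varphi_u\ll\frac{e^{uL}}{\Lambda}\;\EE\operatorname{meas}\bigl\{(\gamma',p'):\operatorname{dist}(p_0,p_0')\le2,\ \operatorname{dist}(p_u,p_u')\le2\bigr\}.
\end{equation}

Only $O(1)$ elements $\gamma'\in\mathcal C$ have the same axis as $\gamma$, since their translation lengths differ by $O(1)$. They contribute $O(1)$ to the measure in \eqref{eq:pairs}.

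Suppose that the axes differ. They then have no common end point. Let $(a_1,a_2,a_3)$ and $(a_1',a_2',a_3')$ be the two forms, with discriminants $D$ and $D'$, and put $m=a_2a_2'-2a_1a_3'-2a_3a_1'$. The number
\[
\tau=\bigl|m^2/(DD')-1\bigr|^{1/2}>0
\]
is the sine of the angle between the axes if they cross, and the hyperbolic sine of their distance otherwise. Consider the point of the first axis at distance $x$ from the crossing, or from the common perpendicular. Its distance from the second axis has hyperbolic sine $\tau\sinh x$ or $\tau\cosh x$, respectively. So the points within distance $2$ of the second axis form an interval of length at most $2\log(1/\tau)+O(1)$.

This interval must contain $p_0$ and $p_u$, which forces $\tau^2\ll e^{-uL}$. On the other hand, $\tau^2\ge1/(DD')$, so the admissible pairs $(p,p')$ have measure $O(\log X)$. The expectation on the right of \eqref{eq:pairs} is therefore $O(1+\mathcal N\Lambda^{-1}\log X)$, where $\mathcal N$ is the number of $\Gamma$-orbits of pairs $(\gamma,\gamma')$ with
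\begin{equation}\label{eq:range}
0<|m^2-DD'|\ll DD'e^{-uL}.
\end{equation}

Such a pair is a representation of $Dx^2+2mxy+D'y^2$ by the ternary form $a_2^2-4a_1a_3$. The image of $\Gamma$ has finite index in the special orthogonal group of the latter. For given $D$, $D'$ and $m$, there are thus at most $fX^{o(1)}$ orbits, where $f^2$ divides $D$, $D'$ and $2m$.

Fix $D$ and $D'$, both of order $X^2/N^2$. As $f^4$ divides the non-zero integer $4(m^2-DD')$, the bound \eqref{eq:range} gives $f\ll X^{3/4}$. There are $X^{o(1)}$ choices of $f$, since $f^2\mid D$. For each of them, \eqref{eq:range} leaves $O(X^2N^{-2}e^{-uL}f^{-2}+1)$ values of $m$. Since $X^2N^{-2}e^{-uL}\ge X/N^3\ge X^{3/4}$, summing over $f$ and over the $|E|^2=N^4$ pairs of traces gives
\[
\mathcal N\le N^2X^{2+o(1)}e^{-uL}.
\]
Inserting this in \eqref{eq:pairs}, we conclude that
\[
\EE\,\varphi_u\ll\frac{XN}{\Lambda}+\frac{N^2X^{2+o(1)}}{\Lambda^2}\le X^{o(1)}.\qed
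\]

\section{Geodesic arcs avoiding the cusp}\label{app:jarnik}

The following is a form of Jarn\'ik's classical estimate for badly approximable numbers.

\begin{lem}\label{lem:jarnik}
For every $\xi>0$ there is $H_0=H_0(\xi)$ with the following property. If $X$ is large and $I\subset\HH$ is a geodesic arc of length at most $\log X$, then the set of $x\in\Gamma\backslash G$ with $\hgt\le H_0$ on $xI$ has measure at least $X^{-\xi}$.
\end{lem}

\begin{proof}
By invariance of the measure, it suffices to bound from below the measure of the unit tangent vectors whose geodesic satisfies $\hgt\le H_0$ for time $\log X$.

Let $A\ge1$ be an integer. Let $\mathcal B$ be the set of irrational $\alpha\in[0,1]$ whose first $\lfloor2\log X\rfloor$ partial quotients are at most $A$. Given the earlier partial quotients, the next one exceeds $A$ with probability at most $2/(A+2)$. So $\mathcal B$ has measure at least $(1-2/(A+2))^{2\log X}$, which exceeds $X^{-\xi/2}$ if $A$ is large.

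We claim that $\hgt(\alpha+iy)\le A+2$ for $\alpha\in\mathcal B$ and $1/X\le y\le1$. Otherwise, there are coprime integers $p$ and $q\ge1$ with
\[
\frac{y}{(q\alpha-p)^2+q^2y^2}>A+2 .
\]
This implies $q^2<X$ and $|\alpha-p/q|<1/(2(A+2)q^2)$. By Legendre's criterion, $p/q$ is a convergent of $\alpha$. Its index is at most $\log_2X+1$, and the next partial quotient exceeds $A$. This contradicts $\alpha\in\mathcal B$.

Now fix a small disc in $\HH$ that embeds in $\Gamma\backslash\HH$. A ray from a point of this disc to $\alpha\in\mathcal B$ stays within a bounded distance of the vertical ray from $\alpha+i$ to $\alpha$. So it satisfies $\hgt\ll A$ for time $\log X$. The initial vectors of these rays have measure $\gg X^{-\xi/2}$, which proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFPT} K.~Baur, K.~Fellner, M.~J.~Parsons, M.~Tschabold, \emph{Growth behaviour of periodic tame friezes}, Rev. Mat. Iberoam. 35 (2019); arXiv:1603.02127.

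\bibitem{BPT} K.~Baur, M.~J.~Parsons, M.~Tschabold, \emph{Infinite friezes}, European J. Combin. 54 (2016), 220--237.

\bibitem{BEG} M.~Bj\"orklund, M.~Einsiedler, A.~Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020), 1475--1529. Numbering as in arXiv:1701.00945.

\bibitem{BK1} J.~Bourgain, A.~Kontorovich, \emph{On Zaremba's conjecture}, Ann. of Math. 180 (2014), 137--196.

\bibitem{BK4} J.~Bourgain, A.~Kontorovich, \emph{Beyond expansion IV: traces of thin semigroups}, Discrete Anal. 2018, Paper No.~6.

\bibitem{By} V.~A.~Bykovskii, \emph{Density theorems and the mean value of arithmetic functions on short intervals}, J. Math. Sci. 83 (1997), 720--730.

\bibitem{CC} J.~H.~Conway, H.~S.~M.~Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. 57 (1973), 87--94 and 175--183.

\bibitem{Cox} H.~S.~M.~Coxeter, \emph{Frieze patterns}, Acta Arith. 18 (1971), 297--310.

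\bibitem{ELMV} M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel, A.~Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. 58 (2012), 249--313.

\bibitem{EMV} J.~S.~Ellenberg, Ph.~Michel, A.~Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, arXiv:1001.0897.

\bibitem{Kim} K.-S.~Kim, \emph{Mixing of ring class packets on quaternionic quotients}, arXiv:2612.43346.

\bibitem{KZ} A.~Kontorovich, X.~Zhang, \emph{On length sets of subarithmetic hyperbolic manifolds}, arXiv:2201.10955.

\bibitem{MOW} M.~Magee, H.~Oh, D.~Winter, \emph{Uniform congruence counting for Schottky semigroups in $\SL_2(\ZZ)$}, J. Reine Angew. Math. 753 (2019), 89--135.

\bibitem{McM} C.~T.~McMullen, \emph{Uniformly Diophantine numbers in a fixed real quadratic field}, Compos. Math. 145 (2009), 827--844.

\bibitem{Mer} P.~Mercat, \emph{Construction de fractions continues p\'eriodiques uniform\'ement born\'ees}, J. Th\'eor. Nombres Bordeaux 25 (2013), 111--146.

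\bibitem{MMS} N.~Moshchevitin, B.~Murphy, I.~Shkredov, \emph{On Korobov bound concerning Zaremba's conjecture}, arXiv:2212.14646.

\bibitem{Na} F.~Naud, \emph{Expanding maps on Cantor sets and analytic continuation of zeta functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 116--153.

\bibitem{Sel} A.~Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. VIII (1965), 1--15.

\bibitem{Se} C.~Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. 31 (1985), 69--80.

\bibitem{Sh} I.~D.~Shkredov, \emph{On some results of Korobov and Larcher and Zaremba's conjecture}, arXiv:2603.14116.

\bibitem{T} M.~Tschabold, \emph{Arithmetic infinite friezes from punctured discs}, arXiv:1503.04352.

\bibitem{W} A.~Wieser, \emph{Linnik's problems and maximal entropy methods}, arXiv:1801.09012.

\bibitem{Zh} X.~Zhang, \emph{Expansion in $\SL_2(\ZZ/q\ZZ)$ and Zaremba's conjecture}, arXiv:2605.02518.

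\end{thebibliography}

\end{document}
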